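\documentclass[10pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,cite,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Expt}{\mathbb{E}}
\allowdisplaybreaks

\begin{document}

\title{On the Minimum Storage Cost of Capacity-Achieving\\ Private Information Retrieval}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how little each of $N$ databases can store if one of $K$ messages is to be retrieved privately at the minimum possible download cost, with no restriction on the storage code. The answer was known to lie between $K-1+N^{-K}$ and $K$ messages. We close this gap as $N$ grows, by constructing zero-error codes that meet the capacity exactly and store at most $K-1+5(K^2/N)^{2/3}$ messages per database. The minimum storage cost is therefore $K-1+o(1)$ whenever $K=o(\sqrt N)$. We then use chains of pseudo messages to show that the known lower bound is never attained: its term $N^{-K}$ can be multiplied by $\max\{4/3,K\sqrt N/3\}$. For linear codes this term can be replaced by $1/N$, which is optimal when $N=2$ or $K=2$.
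\end{abstract}

\section{Introduction}

In private information retrieval (PIR) \cite{chor}, a user obtains one of $K$ messages from $N$ databases, none of which may learn which message is wanted. Sun and Jafar \cite{sunjafar} determined the minimum download cost, or equivalently the PIR capacity, using codes in which every database holds every message.

The cost of this replication has motivated much work on coded storage. The optimal download cost is known for separately MDS-coded messages \cite{banawan} and for uncoded storage \cite{attia}, and coding the messages jointly can do better \cite{suntian,xu}. For unrestricted storage codes, Tian \cite{tian} considered the two ends of the storage-download tradeoff. He settled the end with minimum storage. At the other end, he proved that the minimum storage cost $\alpha^*$ of capacity-achieving codes, in messages per database, satisfies
\begin{align}
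K-1+N^{-K}\leq \alpha^*\leq K. \label{eqn:known}
\end{align}
Guo, Zhou and Tian \cite{guo} later tightened the bounds along the tradeoff curve, but to our knowledge the gap in (\ref{eqn:known}) has remained open for general $N$ and $K$. More is known when $N=K=2$: the best linear codes have storage cost $3/2$ \cite{multiround}, while $4/3\leq\alpha^*<1.439$ \cite{tian,shannon}.

The interval in (\ref{eqn:known}) leaves open whether a database can really save close to a whole message, or almost nothing. The difficulty is that capacity-achieving codes are rigid \cite{tsc}. For each requested message, the $N$ answers must be independent, yet they must carry identical interference from the other messages.

Our main result is that almost a whole message can be saved once $N$ is large compared with $K^2$. The code stores differences of messages and forms its answers by wedge products. We also improve the lower bound in (\ref{eqn:known}) for all $N,K\geq2$. For this we extend the pseudo-message bound of \cite{tian}, given there for $N=K=2$, to all parameters, and strengthen it by chaining the pseudo messages. These results determine the limit of $\alpha^*$ as $N$ grows. They do not determine its value at finite $N$, or the exact rate of convergence.

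\section{Problem Definition}

We use the model of \cite{tian}, with $N,K\geq2$. Write $[K]=\{1,\ldots,K\}$ and $J+k=J\cup\{k\}$, and let $h_j=\sum_{i=1}^jN^{-i}$.

\subsection{Storage and Retrieval Functions}

The messages $W_1,\ldots,W_K$ are independent and uniform on $\mathcal X^L$, where $\mathcal X$ is a finite alphabet. We write $W=W_{1:K}$ and $W_J=(W_j)_{j\in J}$. The user has a key $\mathsf F$, uniform on a finite set and independent of $W$.

\begin{definition}
In a PIR storage code, database-$n$ stores a function $S_n\in\mathcal S_n$ of $W$. To retrieve $W_k$, the user sends it a query $Q_n^{[k]}\in\mathcal Q_n$, which is a function of $(k,\mathsf F)$. On query $q$, the database returns a function $A_n^{(q)}\in\mathcal Y^{\ell_n(q)}$ of $S_n$, where $\mathcal Y$ is a finite alphabet. Two conditions must hold.
\begin{enumerate}
\item \textbf{Correctness:} $W_k$ is a function of $k$, $\mathsf F$ and the $N$ answers.
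\item \textbf{Privacy:} for each $n$, the distribution of $Q_n^{[k]}$ does not depend on $k$.
\end{enumerate}
The code is linear if $\mathcal X=\mathcal Y$ is a field and all $S_n$ and $A_n^{(q)}$ are linear functions of $W$.
\end{definition}

The answer to $Q_n^{[k]}$ is denoted by $A_n^{[k]}$. In expressions involving only one query, privacy allows us to write simply $Q_n$ and $A_n$.

\subsection{Costs and the Extreme Point}

The storage cost and the download cost per database are
\begin{align}
\alpha=\frac{\sum_{n}\log|\mathcal S_n|}{NL\log|\mathcal X|},\qquad
\beta=\frac{\sum_n\Expt[\ell_n(Q_n)]\log|\mathcal Y|}{NL\log|\mathcal X|}.
\end{align}
Entropies are measured in units of $L\log|\mathcal X|$. Thus $H(W_k)=1$, $N\alpha\geq\sum_nH(S_n)$, and $N\beta\geq\sum_nH(A_n|Q_n)$.

Every code has $\beta\geq\beta_0\triangleq h_K$, and equality can be achieved by a linear code with $\alpha=K$ \cite{sunjafar}. We define $\alpha^*$ as the least $\alpha$ for which $(\alpha,\beta_0)$ is a limit of cost pairs of codes. One could instead require $\beta=\beta_0$ exactly. Our results hold under either convention, because our codes meet $\beta_0$ exactly and our outer bounds are continuous in $\beta$.

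\section{An Asymptotic Characterization of the Extreme Point}

\begin{theorem}
\label{thm:code}
For all $N,K\geq2$, there is a linear PIR storage code with $\beta=\beta_0$ and
\begin{align}
\alpha\leq K-1+5\left(\frac{K^2}{N}\right)^{2/3}.
\end{align}
\end{theorem}

Together with (\ref{eqn:known}), this identifies the extreme point asymptotically.

\begin{corollary}
If $N\to\infty$ and $K=o(\sqrt N)$, then $\alpha^*-(K-1)\to0$. In particular, $\alpha^*\to K-1$ for every fixed $K$.
\end{corollary}

The idea is as follows. Suppose the coefficients applied to the $K$ messages always add up to an element of a small subspace, which depends only on the database. Then the database needs only the $K-1$ differences between messages and a small part of one message. To reach capacity, however, each message must also be absent from a prescribed fraction of every answer. The map $\omega\mapsto v\wedge\omega$ serves both purposes, since it is linear in $v$ and has a large kernel for every $v$. Exterior powers have been used for a different purpose in regenerating codes \cite{elyasi,duursma}.

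The next three subsections describe the code. The three lemmas they use are proved in Appendix~\ref{app:A}.

\subsection{Parameters and Vector Spaces}

Fix an integer $t$ with $K<t\leq N-K$, a prime $p\geq2N$, and a finite field $\F$ of characteristic $p$. The message length $L$ defined below depends only on $(N,K,t,p)$, so we may assume $|\F|\geq(N+1)L$. Let $e_1,\ldots,e_N$ be the standard basis of $\F^N$, and let $\Lambda^d$ be the $d$-th exterior power of $\F^N$.

Let $\Sigma\subset\F_p^N$ be the set of vectors whose coordinates sum to $1$. The \emph{labels} of database-$n$ are the elements of
\begin{align}
\mathcal V_n=\{v=(v_1,\ldots,v_K)\in\Sigma^K:\ v_1+\cdots+v_K=Ke_n\}.
\end{align}
Deleting any one component gives a bijection from $\mathcal V_n$ to $\Sigma^{K-1}$, so $|\mathcal V_n|=\nu\triangleq p^{(N-1)(K-1)}$. For $J\subseteq[K]$, write $v_J=\bigwedge_{j\in J}v_j$, with $v_\emptyset=1$.

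Let $E=\bigoplus_{J\subseteq[K]}E_J$ be a vector space with $\dim E_J=\kappa\,(t-1-|J|)!$, where $\kappa=N^K(N-1)^K$. Put $F_J=\bigoplus_{J'\supseteq J}E_{J'}$, and denote its dimension by $f_{|J|}$. Define the following subspaces of $\bigoplus_{v\in\mathcal V_n}\Lambda^t\otimes E$:
\begin{align}
R_{n,J}=\bigoplus_{v\in\mathcal V_n}\big(v_J\wedge\Lambda^{t-|J|}\big)\otimes F_J,\qquad J\subseteq[K].
\end{align}
Then $R_{n,\emptyset}$ is the whole space, and $\dim R_{n,J}\leq\nu\binom{N-j}{t-j}f_j$ when $|J|=j$.

An answer will be a linear functional on a space $Y=\bigoplus_{J\subseteq[K]}Y_J$, where
\begin{align}
\dim Y_J=\lambda(N-1)^{K-|J|},\qquad \lambda=\max_{0\leq j\leq K}\ \nu\binom{N-j}{t-j}f_j\,(N-1)^{j-K}.
\end{align}
The part $Y_J$ indexes the answer symbols from which the messages in $J$ are absent, in the same proportions as in \cite{sunjafar}. Write $Y^k=\bigoplus_{J\ni k}Y_J$. Since $\dim Y_J\geq\dim R_{n,J}$, we can fix linear maps $\Theta_n:Y\to R_{n,\emptyset}$ such that
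\begin{align}
\Theta_n(Y_J)=R_{n,J}\quad\text{for all }J\subseteq[K].\label{eqn:onto}
\end{align}
Finally, define the integers
\begin{align}
L=\lambda(N-1)N^K,\qquad r=\Big(1-\frac2p\Big)\nu\,\frac{(t+K)!}{t!}\,\frac{f_0}{N^{K-1}},\qquad L'=\binom N{t+K}r,\qquad L''=L-L'.
\end{align}
Note that $\dim Y=\lambda N^K$ and $\dim(Y/Y^k)=L/N$.

\begin{lemma}
\label{lem:dim}
We have $L''\geq L/N$, and
\begin{align}
\Big(1-\frac{t+K}N\Big)\frac{L'}L\geq1-\frac{(K+1)(t+K)+K^2+1}{N}-\frac{K^2}{(t-K)^2}.
\end{align}
\end{lemma}

\subsection{Stored Contents and Answers}

View a message in $\F^L$ as a pair $W_j=(W'_j,W''_j)$ of linear functionals, on $\Lambda^{t+K}\otimes\F^r$ and on $\F^{L''}$ respectively. Database-$n$ stores all the $W''_j$, the differences $W'_j-W'_1$ for $j\geq2$, and the restriction of $W'_1$ to $(e_n\wedge\Lambda^{t+K-1})\otimes\F^r$. This subspace has dimension $\frac{t+K}NL'$, so
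\begin{align}
\alpha=K-\Big(1-\frac{t+K}N\Big)\frac{L'}L.\label{eqn:alpha}
\end{align}

A query to database-$n$ consists of linear maps
\begin{align}
\theta_v:E\to\Lambda^{K-1}\otimes\F^r\quad(v\in\mathcal V_n),\qquad G_j:Y\to\F^{L''}\ \text{ with }\ker G_j=Y^j\quad(j\in[K]).
\end{align}
Such maps $G_j$ exist by Lemma \ref{lem:dim}. Define $M_j:R_{n,\emptyset}\to\Lambda^{t+K}\otimes\F^r$ on the summand with label $v$ by
\begin{align}
M_j(\omega\otimes f)=v_j\wedge\omega\wedge\theta_v(f).
\end{align}
The answer is the linear functional
\begin{align}
A_n(y)=\sum_{j=1}^K\Big[W'_j(M_j\Theta_ny)+W''_j(G_jy)\Big],\qquad y\in Y.\label{eqn:answer}
\end{align}
Because $\sum_jv_j=Ke_n$, the image of $\sum_jM_j$ lies in $(e_n\wedge\Lambda^{t+K-1})\otimes\F^r$. Writing $W'_j=(W'_j-W'_1)+W'_1$ then shows that the database can compute (\ref{eqn:answer}).

If $j\in J$, then $M_j$ vanishes on $R_{n,J}$, so the $j$-th term of (\ref{eqn:answer}) vanishes on $Y^j$. In particular, $A_n$ vanishes on $Y_{[K]}$ and can be sent using $\lambda(N^K-1)$ symbols. Therefore
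\begin{align}
\beta=\frac{\lambda(N^K-1)}{\lambda(N-1)N^K}=\beta_0.\label{eqn:beta}
\end{align}

\subsection{Retrieval}

Fix the desired index $k$. In this subsection, $J$ ranges over the subsets of $[K]\setminus\{k\}$. Index the labels of every database by $w=(v_j)_{j\neq k}\in\Sigma^{K-1}$, and put $\hat w=\bigwedge_{j\neq k}w_j$. This identifies each $R_{n,\emptyset}$ with $\bar R=\bigoplus_w\Lambda^t\otimes E$.

Let $\bar Y_J$ be the direct sum of $N$ copies of $Y_{J+k}$, one per database, and let $\bar Y=\bigoplus_J\bar Y_J$. The next lemma aligns the interference.

\begin{lemma}
\label{lem:align}
There exist automorphisms $\psi_n$ of $E$, isomorphisms $\phi_n:Y\to\bar Y$, and a linear map $\bar\Theta:\bar Y\to\bar R$, such that for every $n$:
\begin{enumerate}
\item for every $J$, $\phi_n$ maps $Y_J\oplus Y_{J+k}$ onto $\bar Y_J$, and maps $Y_{J+k}$ onto its $n$-th copy;
\item $\Psi_n\Theta_n=\bar\Theta\phi_n$, where $\Psi_n$ acts as $\mathrm{id}\otimes\psi_n$ on each summand of $\bar R$.
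\end{enumerate}
\end{lemma}

The user draws, independently and uniformly, linear maps $\bar\theta_w:E\to\Lambda^{K-1}\otimes\F^r$ for all $w$, and linear maps $\bar G_j:\bar Y\to\F^{L''}$ with kernel $\bigoplus_{J\ni j}\bar Y_J$ for all $j\neq k$.

Let $\Omega$ be the set of pairs $((\zeta_w)_w,G)$, where each $\zeta_w:E\to\F^r$ is linear and $G:Y\to\F^{L''}$ is linear with kernel $Y^k$. The user also draws $x_n=((\zeta_{n,w})_w,G^{(n)})\in\Omega$ for $n\in[N]$, from a joint distribution specified below. The query to database-$n$ is
\begin{align}
\theta_w(f)=\bar\theta_w(\psi_nf)+\hat w\otimes\zeta_{n,w}(f),\qquad G_j=\bar G_j\phi_n\ \ (j\neq k),\qquad G_k=G^{(n)}.\label{eqn:query}
\end{align}
Denote the $k$-th term of the resulting answer (\ref{eqn:answer}) by $D_n(y)$. The functional $D_n$ depends only on $\bar\theta=(\bar\theta_w)_w$, on $x_n$ and on $W_k$.

\begin{lemma}
\label{lem:decode}
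For every $\bar\theta$, there is a rational probability distribution on $\Omega^N$ with uniform marginals such that, for every $(x_1,\ldots,x_N)$ in its support, $(D_1,\ldots,D_N)$ determines $W_k$.
\end{lemma}

Given $\bar\theta$, the user draws $(x_1,\ldots,x_N)$ from this distribution, independently of the $\bar G_j$. All probabilities are rational, so a uniform key suffices.

\begin{proof}[Proof of Theorem \ref{thm:code}]
For each $n$, the variables $x_n$, $\bar\theta$ and $(\bar G_j)_{j\neq k}$ are independent and uniform. Since $\psi_n$ and $\phi_n$ are fixed isomorphisms, the first part of Lemma \ref{lem:align} shows that (\ref{eqn:query}) is uniform on the set of all queries to database-$n$. This set does not depend on $k$, so the code is private.

For $j\neq k$ we have $w_j\wedge\hat w=0$, so the terms $\zeta_{n,w}$ do not affect $M_j$. Hence $M_j=\bar M_j\Psi_n$, where $\bar M_j(\omega\otimes f)=w_j\wedge\omega\wedge\bar\theta_w(f)$ does not depend on $n$. By Lemma \ref{lem:align},
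\begin{align}
A_n(y)=\mathcal I(\phi_ny)+D_n(y),\qquad\text{where}\quad \mathcal I(\bar y)=\sum_{j\neq k}\Big[W'_j(\bar M_j\bar\Theta\bar y)+W''_j(\bar G_j\bar y)\Big].
\end{align}
The functional $D_n$ vanishes on $Y^k$, and the subspaces $\phi_n(Y^k)$ span $\bar Y$. The answers therefore reveal $\mathcal I$, and then every $D_n$. By Lemma \ref{lem:decode}, the code is correct.

It remains to choose $t$. Put $x=K^2/N$. If $5x^{2/3}\geq1$, the replicated code of \cite{sunjafar} proves the theorem. Otherwise $x^{1/3}<1/2$, and we take $t=K+\lceil(KN)^{1/3}\rceil$. This is admissible, since $(KN)^{1/3}=Nx^{2/3}/K\leq N/10$ and $2K+1\leq N/2$. By (\ref{eqn:alpha}) and Lemma \ref{lem:dim},
\begin{align}
\alpha-(K-1)\leq\frac{3K^2+3K+2}N+\frac{K+1}Kx^{2/3}+x^{2/3}\leq5x+\frac52x^{2/3}\leq5x^{2/3}.
\end{align}
Together with (\ref{eqn:beta}), this proves the theorem.
\end{proof}

\section{Stronger Outer Bounds via Chains of Pseudo Messages}

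The lower bound in (\ref{eqn:known}) has the correct limit, but its second-order term can be improved for every $N$ and $K$.

\begin{theorem}
\label{thm:outer}
Let $T\geq0$ be an integer with $T^2+T+1\leq N$. There is a constant $c$, depending only on $N$ and $K$, such that every PIR storage code satisfies
\begin{align}
\alpha+c(\beta-\beta_0)\geq K-1+\gamma_TN^{-K},\qquad\text{where}\quad \gamma_T=\frac{K(T+1)}{1+(T^2+T+1)h_{K-1}+TKN^{1-K}}.
\end{align}
\end{theorem}

\begin{corollary}
\label{cor:outer}
For all $N,K\geq2$,
\begin{align}
\alpha^*\geq K-1+\max\Big\{\frac K{1+h_{K-1}},\ \frac{K\sqrt N}3\Big\}N^{-K}.
\end{align}
\end{corollary}

The first entry of the maximum is always at least $4/3$. At $N=K=2$ it recovers the bound $\alpha^*\geq4/3$ of \cite{tian}, and in all other cases the corollary is strictly stronger than the bounds on $\alpha^*$ given there. For linear codes the same method gives much more.

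\begin{theorem}
\label{thm:linear}
There is a constant $c$, depending only on $N$ and $K$, such that every linear PIR storage code satisfies
\begin{align}
\alpha+c(\beta-\beta_0)\geq K-1+\frac1N.
\end{align}
If $N=2$ or $K=2$, some linear code has $\beta=\beta_0$ and $\alpha=K-1+1/N$.
\end{theorem}

The case $N=K=2$ of Theorem \ref{thm:linear} is known \cite{multiround,shannon}. Both theorems rest on the two lemmas below. The lemmas are proved in Appendix \ref{app:B}, and the theorems and the corollary in Appendix \ref{app:C}.

From now on, $\xi=\beta-\beta_0$, and $O(\xi)$ denotes a quantity bounded in absolute value by $\xi$ times a constant depending only on $N$ and $K$. Auxiliary random variables take finitely many values and are generated from $W$ independently of the key.

\subsection{Codes Near Capacity}

The first lemma is a robust form of the equality conditions in the converse of \cite{sunjafar}, which were analyzed for $\xi=0$ in \cite{tsc}.

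\begin{lemma}
\label{lem:near}
For each $k$, one can assign a number $\Delta_k(\mathbf q)\geq0$ to each realization $\mathbf q$ of $Q^{[k]}_{1:N}$, with $\Expt\Delta_k=O(\xi)$, such that the answers $B_m=A_m^{(q_m)}$ satisfy
\begin{align}
I(Z;B_{m'}|W_{J+k})&\leq I(Z;B_m|W_{J+k})+\Delta_k(\mathbf q),\label{eqn:same}\\
\sum_{l=1}^NI(Z;B_l|W_J)&\leq I(Z;W_k|W_J)+I(Z;B_m|W_{J+k})+\Delta_k(\mathbf q)\label{eqn:step}
\end{align}
for all $Z$, all $J\not\ni k$ and all $m,m'$. Moreover, for all $i$, $n$ and $Z$, and every ordering $k_1,\ldots,k_K$ of $[K]$,
\begin{align}
\frac1N\sum_{m=1}^NI(A_m;W_i|Q_m)&=N^{-K}+O(\xi),\label{eqn:leak}\\
H(S_n)&=K-1+I(S_n;W_i)+O(\xi),\label{eqn:storage}\\
I(Z;A_n|W_{k_1},Q_n)&\leq\sum_{s=2}^KN^{1-s}I(Z;W_{k_s}|W_{k_1},\ldots,W_{k_{s-1}})+O(\xi).\label{eqn:contract}
\end{align}
\end{lemma}

Since $I(S_n;W_i)\geq I(A_n;W_i|Q_n)$, the relations (\ref{eqn:leak}) and (\ref{eqn:storage}) already give the lower bound in (\ref{eqn:known}). That argument uses only one answer of each database.

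\subsection{Combining Many Answers of One Database}

The second lemma uses $N^{K-1}$ answers of the same database.

\begin{lemma}
\label{lem:tree}
Fix $n$ and $i$, and for each $q\in\mathcal Q_n$ let $Z_q$ be jointly distributed with $W$. When $q$ is distributed as $Q_n$,
\begin{align}
\Expt_q\Big[I(Z_q;A_n^{(q)})-2I(Z_q;W|W_i)-I(Z_q;W|S_n)\Big]\leq N^{1-K}I(S_n;W_i)+O(\xi).
\end{align}
\end{lemma}

In a linear code, $Z_q$ can be the common part of $A_n^{(q)}$ and $W_i$, and then both subtracted terms vanish. In a general code there may be no such common part. We replace it by a pseudo message obtained from $W_i$ by repeated resampling. A longer chain increases our bound on the first subtracted term and, on average, decreases our bound on the second. Balancing them produces the factor $\sqrt N$. Conditionally independent copies of this kind underlie the inequality of Zhang and Yeung \cite{zhangyeung}, and Mat\'u\v s \cite{matus} iterated them to obtain infinite families of inequalities.

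\section{Conclusion}

Capacity-achieving PIR codes can save almost one message per database when $N$ is large compared with $K^2$, so the lower bound of \cite{tian} is asymptotically tight in this regime. At finite $N$, that bound can always be improved. Two questions remain open. The first is the order of $\alpha^*-(K-1)$ for fixed $K$. Up to constants depending on $K$, our bounds place it between $N^{1/2-K}$ and $N^{-2/3}$, and between $N^{-3/2}$ and $N^{-1}$ when $K=2$. For linear codes with $K\geq3$, it lies between $N^{-1}$ and $N^{-2/3}$. The second is the size of the saving when $K$ is of order $\sqrt N$ or larger. We have also made no attempt to reduce the message length or the field size, which are very large.

\appendix

\section{Proofs of Lemmas \ref{lem:dim}, \ref{lem:align} and \ref{lem:decode}}
\label{app:A}

\begin{proof}[Proof of Lemma \ref{lem:dim}]
Write $(a)_j=a(a-1)\cdots(a-j+1)$ and $D=\nu f_0\binom Nt$. The definitions give
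\begin{align}
L'=ND\Big(1-\frac2p\Big)\frac{(N-t)_K}{N^K},\qquad
\lambda=D\max_{0\leq j\leq K}\frac{(t)_jf_j/f_0}{(N)_j(N-1)^{K-j}}.\label{eqn:sizes}
\end{align}
Taking $j=0$ shows that $L-L/N\geq ND\,(N/(N-1))^{K-2}\geq L'$, which is the first claim.

Next, $f_j=\kappa\sum_i\binom{K-j}i(t-1-j-i)!$, and therefore
\begin{align}
f_j\leq\kappa(t-1-j)!\Big(1+\frac1{t-K}\Big)^{K-j},\qquad f_0\geq\kappa(t-1)!\Big(1+\frac1t\Big)^K.
\end{align}
We also have $(t)_j(t-1-j)!=(t-1)!\frac t{t-j}$ and $\frac t{t-j}\leq(1+\frac1{t-K})^j$. It follows that
\begin{align}
\frac{(t)_jf_j}{f_0}\leq\left(\frac{1+1/(t-K)}{1+1/t}\right)^K\leq\Big(1+\frac K{t(t-K)}\Big)^K\leq\rho\triangleq\exp\frac{K^2}{(t-K)^2}.
\end{align}
By (\ref{eqn:sizes}), $L\leq ND\rho\,(1-K/N)^{-K}$. Using $p\geq2N$, we obtain
\begin{align}
\Big(1-\frac{t+K}N\Big)\frac{L'}L\geq\Big(1-\frac{t+K}N\Big)^{K+1}\Big(1-\frac KN\Big)^K\Big(1-\frac1N\Big)\rho^{-1}.
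\end{align}
The second claim follows from $e^{-x}\geq1-x$ and $\prod_i(1-x_i)\geq1-\sum_ix_i$ for $x_i\in[0,1]$.
\end{proof}

The other two proofs use the following spanning property.

\begin{lemma}
\label{lem:span}
Suppose that $u_1,\ldots,u_j,b_1,\ldots,b_m$ span $\F^N$, and let $u=u_1\wedge\cdots\wedge u_j$. Let $d\geq1$, and let $U_1,\ldots,U_m$ be subspaces of $U$, any $d$ of which span $U$. Then
\begin{align}
\sum_{i=1}^m\big(u\wedge b_i\wedge\Lambda^{d-1}\big)\otimes U_i=\big(u\wedge\Lambda^d\big)\otimes U.
\end{align}
\end{lemma}

\begin{proof}
The space $u\wedge\Lambda^d$ is spanned by the elements $\omega=u\wedge b_{i_1}\wedge\cdots\wedge b_{i_d}$ with distinct indices. The left side contains $\omega\otimes U_{i_s}$ for $s=1,\ldots,d$, and hence contains $\omega\otimes U$. The other inclusion is clear.
\end{proof}

Fix $N$ distinct elements of $\F$. In any $\F^d$ with $d\leq N$, let $a_1,\ldots,a_N$ denote the corresponding Vandermonde vectors, any $d$ of which form a basis. We also use the following fact. If $c\neq0$ and the vectors $z+ce_n$, $n\in[N]$, have nonzero coordinate sum, then they span $\F^N$. Indeed, their differences span the hyperplane of vectors with coordinate sum zero.

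\begin{proof}[Proof of Lemma \ref{lem:align}]
For $J\not\ni k$, we have $\dim(E_J\oplus E_{J+k})=(t-|J|)\dim E_{J+k}$. Identify the block $E_J\oplus E_{J+k}$ with $\F^{t-|J|}\otimes E_{J+k}$. Choose $\psi_n$ to preserve every such block and to map its summand $E_{J+k}$ onto $a_n\otimes E_{J+k}$. Then $\psi_n(F_J)=F_J$. Moreover, any $t-|J|$ of the subspaces $\psi_n(F_{J+k})$ span $F_J$, because $t-|J'|$ of them suffice in the block indexed by $J'\supseteq J$.

Consequently,
\begin{align}
\bar R_J\triangleq\Psi_n(R_{n,J})=\bigoplus_w\big(w_J\wedge\Lambda^{t-|J|}\big)\otimes F_J
\end{align}
does not depend on $n$. For fixed $w$, the $k$-th label component at database-$n$ is $Ke_n-\sum_{j\neq k}w_j$. These $N$ vectors have coordinate sum $1$, so they span $\F^N$. Applying Lemma \ref{lem:span} in each summand, with $u=w_J$ and $d=t-|J|$, gives
\begin{align}
\sum_{n=1}^N\Psi_n(R_{n,J+k})=\bar R_J.\label{eqn:cover}
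\end{align}

Define $\bar\Theta$ to be $\Psi_n\Theta_n$ on the $n$-th copy of each $Y_{J+k}$. By (\ref{eqn:onto}) and (\ref{eqn:cover}), $\bar\Theta(\bar Y_J)=\bar R_J$. On $Y_{J+k}$, let $\phi_n$ be the identity map to the $n$-th copy.

It remains to define $\phi_n$ on $Y_J$. Let $C\subset\bar Y_J$ be the sum of the other $N-1$ copies, so that $\dim C=\dim Y_J$, and let $P=\Psi_n(R_{n,J+k})$. Both $\Psi_n\Theta_n|_{Y_J}$ and $\bar\Theta|_C$ induce surjections onto $\bar R_J/P$. Hence there is an isomorphism $\phi':Y_J\to C$ such that $\Psi_n\Theta_n-\bar\Theta\phi'$ takes values in $P$. Since $\bar\Theta$ maps the $n$-th copy onto $P$, this difference equals $\bar\Theta\phi''$ for some linear map $\phi''$ from $Y_J$ to the $n$-th copy. Set $\phi_n=\phi'+\phi''$ on $Y_J$. The resulting map $Y_J\oplus Y_{J+k}\to\bar Y_J$ is block triangular and invertible, and it satisfies $\bar\Theta\phi_n=\Psi_n\Theta_n$.
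\end{proof}

To obtain zero error together with exact privacy, we need a coupling lemma. It is a fractional version of a matching theorem of Daykin and H\"aggkvist \cite{daykin}.

\begin{lemma}
\label{lem:couple}
Let $\Omega$ be a finite set and $\mathcal G\subseteq\Omega^N$. Suppose that for every $n$ and $x\in\Omega$, at least a fraction $1-1/N$ of the tuples with $x_n=x$ belong to $\mathcal G$. Then some rational probability distribution on $\mathcal G$ has uniform marginals.
\end{lemma}

\begin{proof}
The distributions on $\mathcal G$ with uniform marginals form a rational polytope, so it suffices to show that it is nonempty. If it is empty, a separating hyperplane gives functions $c_n:\Omega\to\mathbb R$ of mean zero such that $\sum_nc_n(x_n)>0$ on $\mathcal G$. Let $c_m(x)=-\mu\leq0$ be the smallest value taken by any of them. The average of $\sum_nc_n(x_n)$ over all tuples with $x_m=x$ equals $-\mu$. However, the sum is positive on $\mathcal G$ and at least $-N\mu$ elsewhere, so this average exceeds $-\mu$, a contradiction.
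\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:decode}]
We may take $k=K$. Fix $\bar\theta$ and a basis of $\bigoplus_{J\not\ni k}Y_J$. For each $n$ and each basis vector $y$, form the row $(M_k\Theta_ny,\,G^{(n)}y)$, where $M_k$ is computed from the query to database-$n$. These rows make up an $L\times L$ matrix $\Gamma$, which maps $W_k$ to the values $D_n(y)$. Its entries are affine functions of $(x_1,\ldots,x_N)$. We verify the hypothesis of Lemma \ref{lem:couple} for $\mathcal G=\{\det\Gamma\neq0\}$. To this end, fix $n_0$ and $x_{n_0}\in\Omega$.

\emph{Step 1.} We construct subspaces $U_{n,w}\subseteq\F^r$ of dimension at most $f_0=\dim E$ such that
\begin{align}
\sum_{n\neq n_0}\sum_w\big(\hat w\wedge e_n\wedge\Lambda^t\big)\otimes U_{n,w}=\Lambda^{t+K}\otimes\F^r.\label{eqn:fresh}
\end{align}
Let $\mathcal Z$ consist of the tuples $z=(z_1,\ldots,z_{K-1})$ of vectors in $\F_p^N$ with coordinate sum zero, such that the $n_0$-th coordinate of $z_1$ is neither $0$ nor $-1$. Then $|\mathcal Z|=(1-2/p)\nu$, so we can write
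\begin{align}
\F^r=\bigoplus_{z\in\mathcal Z}U^z,\qquad U^z=\F^{t+K}\otimes\F^{t+K-1}\otimes\cdots\otimes\F^{t+1}\otimes\F^{f_0/N^{K-1}}.
\end{align}
For $\mathbf m\in[N]^{K-1}$, define $w(z,\mathbf m)=(z_i+e_{m_i})_{i<K}\in\Sigma^{K-1}$ and
\begin{align}
U^z_{\mathbf m,n}=a_{m_1}\otimes\cdots\otimes a_{m_{K-1}}\otimes a_n\otimes\F^{f_0/N^{K-1}}\subseteq U^z.
\end{align}
Let $U_{n,w}$ be the sum of the $U^z_{\mathbf m,n}$ with $w(z,\mathbf m)=w$. There are at most $N^{K-1}$ such pairs $(z,\mathbf m)$, so $\dim U_{n,w}\leq f_0$.

Now fix $z$, and add up the spaces $(\hat w\wedge e_n\wedge\Lambda^t)\otimes U^z_{\mathbf m,n}$, where $w=w(z,\mathbf m)$. First sum over $n\neq n_0$. The $n_0$-th coordinate of $w_1$ is nonzero, so Lemma \ref{lem:span} applies with $u=\hat w$ and $d=t+1$. It replaces $e_n\wedge\Lambda^t$ by $\Lambda^{t+1}$, and $a_n$ by $\F^{t+1}$. Then sum over $m_{K-1},\ldots,m_1$ in turn. For each $i$, the vectors $z_i+e_m$, $m\in[N]$, span $\F^N$, so Lemma \ref{lem:span} applies with $d=t+2,\ldots,t+K$. The result is $\Lambda^{t+K}\otimes U^z$, which proves (\ref{eqn:fresh}).

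\emph{Step 2.} We show that $\det\Gamma$ is a nonzero polynomial in the entries of the $\zeta_{n,w}$ and the $G^{(n)}y$, $n\neq n_0$, regarded as free variables. The contribution of $\zeta_{n,w}$ to $M_k(\omega\otimes f)$ is
\begin{align}
(v_k\wedge\omega\wedge\hat w)\otimes\zeta_{n,w}(f)=(Ke_n\wedge\omega\wedge\hat w)\otimes\zeta_{n,w}(f).
\end{align}
Take $\zeta_{n,w}=s\zeta^*_{n,w}$, where $\zeta^*_{n,w}$ has image $U_{n,w}$ and $s\in\F$. The first $L'$ columns of the rows with $n\neq n_0$ then form a matrix $P_0+sP_1$. By (\ref{eqn:onto}) and (\ref{eqn:fresh}), $P_1$ has rank $L'$. Since $|\F|>L'$, so does $P_0+sP_1$ for some $s$.

Select $L'$ independent rows of this matrix, and set $G^{(n)}y=0$ in those rows. The other $L''$ rows of $\Gamma$ include the rows of database-$n_0$, whose vectors $G^{(n_0)}y$ are independent. Choose the remaining vectors $G^{(n)}y$ to complete these to a basis of $\F^{L''}$. Up to row order, $\Gamma$ is now block triangular with invertible diagonal blocks.

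\emph{Step 3.} A nonzero polynomial of degree at most $L$ vanishes at a uniformly random point with probability at most $L/|\F|\leq1/(N+1)$ \cite{schwartz}. This applies to $\det\Gamma$. It also applies to a product of maximal minors, one from each matrix $(G^{(n)}y)_y$ with $n\neq n_0$. Thus, when the free variables are uniform, all these $x_n$ lie in $\Omega$ with probability at least $N/(N+1)$. Conditioned on this event they are uniform on $\Omega^{N-1}$, and $\det\Gamma=0$ with probability at most $1/N$. Lemma \ref{lem:couple} now applies.
\end{proof}

\section{Proofs of Lemmas \ref{lem:near} and \ref{lem:tree}}
\label{app:B}

\begin{proof}[Proof of Lemma \ref{lem:near}]
Let $\sigma_J=\frac1N\sum_nH(A_n|W_J,Q_n)$. For $k\notin J$, privacy and correctness give
\begin{align}
N\sigma_J\geq H(A^{[k]}_{1:N}|W_J,Q^{[k]}_{1:N})=1+H(A^{[k]}_{1:N}|W_{J+k},Q^{[k]}_{1:N})\geq1+\sigma_{J+k}.\label{eqn:SJ}
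\end{align}
The differences $b_J=\sigma_J-h_{K-|J|}$ therefore satisfy $Nb_J\geq b_{J+k}$. Since $b_{[K]}=0$ and $b_\emptyset\leq\xi$, we get $0\leq b_J\leq N^{|J|}\xi$. This proves (\ref{eqn:leak}), whose left side is $\sigma_\emptyset-\sigma_{\{i\}}$. It also shows that both inequalities in (\ref{eqn:SJ}) have slack $O(\xi)$. Hence
\begin{align}
\Delta_k(\mathbf q)=\sum_{J\not\ni k}\Big[\sum_lH(B_l|W_J)-H(B_{1:N}|W_J)\Big]+\sum_mH(B_{1:N}|B_m,W_k)
\end{align}
is a sum of nonnegative terms with expectation $O(\xi)$. The bounds (\ref{eqn:same}) and (\ref{eqn:step}) follow from
\begin{align}
\sum_lI(Z;B_l|W_J)&\leq I(Z;B_{1:N}|W_J)+\sum_lH(B_l|W_J)-H(B_{1:N}|W_J),\notag\\
I(Z;B_{1:N}|W_J)&\leq I(Z;W_k|W_J)+I(Z;B_{1:N}|W_{J+k}),\notag\\
I(Z;B_{1:N}|W_{J+k})&\leq I(Z;B_m|W_{J+k})+H(B_{1:N}|B_m,W_k).
\end{align}

Now fix $Z$ and average over $\mathbf q$. For nonempty $J$, (\ref{eqn:same}) shows that $\pi_J=I(Z;A_n|W_J,Q_n)$ changes only by $O(\xi)$ when $n$ is changed. Then (\ref{eqn:step}) gives $N\pi_J\leq I(Z;W_k|W_J)+\pi_{J+k}+O(\xi)$ for $k\notin J$. Iterating this and using $\pi_{[K]}=0$ proves (\ref{eqn:contract}).

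By the same observation, applied to $Z=W$ and to $Z=S_n$, the quantity
\begin{align}
H(A_m|S_n,W_i,Q_m)=I(W;A_m|W_i,Q_m)-I(S_n;A_m|W_i,Q_m)
\end{align}
changes only by $O(\xi)$ with $m$. It is zero for $m=n$. By correctness, for every $j$,
\begin{align}
H(W_j|S_n,W_i)\leq\sum_mH(A_m|S_n,W_i,Q_m)=O(\xi).
\end{align}
Thus $H(S_n|W_i)=K-1+O(\xi)$, which is (\ref{eqn:storage}).
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:tree}]
Relabel the messages so that $i=K$. We use two standard facts. First, because the messages are independent, $I(Z;W_k|W_J)$ is nondecreasing in $J\not\ni k$. Second, if $Z_1,\ldots,Z_m$ are conditionally independent given $W$, and $V$ is a function of $W$, then
\begin{align}
I(Z_{1:m};W|V)\leq\sum_lI(Z_l;W|V).\label{eqn:subadd}
\end{align}

To \emph{extend} a query $q$ of database-$m$ in direction $k$ means to draw $Q^{[k]}_{1:N}$ conditionally on $Q_m^{[k]}=q$. If $q$ is distributed as $Q_m$, then by privacy the extension is distributed as $Q^{[k]}_{1:N}$.

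Build a random tree of queries, independently of $W$. The root has level $K$ and is a query of database-$1$, distributed as $Q_1$. For $k\geq2$, the children of a vertex of level $k$ are the $N$ queries in an extension of it in direction $k$, and they have level $k-1$. Finally, extend each of the $N^{K-1}$ leaves $x$ in direction $1$, and let $q(x)$ be the resulting query to database-$n$. Each $q(x)$ is distributed as $Q_n$. The extension at a vertex $x$ has an error term $\Delta_x$ from Lemma \ref{lem:near}, with $\Expt\Delta_x=O(\xi)$.

Fix a realization of the tree, and let $B_x$ be the answer to the query $x$. For each leaf $x$, generate $Z_x$ from $W$ with the conditional distribution of $Z_{q(x)}$, independently given $W$. For any other vertex $x$, let $Z_x$ be the tuple of these variables over the leaves below $x$. For a vertex of level $k\leq K-1$, define
\begin{align}
\Phi_x=I(Z_x;B_x|W_{1:k})-I(Z_x;W|W_{1:k},W_K).
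\end{align}
At such a vertex, the first fact and the chain rule give
\begin{align}
I(Z_x;W_k|W_{1:k-1})\leq I(Z_x;W|W_{1:k-1},W_K)-I(Z_x;W|W_{1:k},W_K).\label{eqn:tele}
\end{align}

At a leaf, (\ref{eqn:same}) gives $I(Z_x;A_n^{(q(x))})\leq I(Z_x;W_1)+I(Z_x;B_x|W_1)+\Delta_x$. By (\ref{eqn:tele}),
\begin{align}
I(Z_x;A_n^{(q(x))})-I(Z_x;W|W_K)\leq\Phi_x+\Delta_x.\label{eqn:leaf}
\end{align}
At a vertex $x$ of level $k\geq2$ with children $x'$, (\ref{eqn:step}) gives
\begin{align}
\sum_{x'}I(Z_{x'};B_{x'}|W_{1:k-1})\leq I(Z_x;W_k|W_{1:k-1})+I(Z_x;B_x|W_{1:k})+\Delta_x.\label{eqn:vertex}
\end{align}
For $k\leq K-1$, combining this with (\ref{eqn:tele}) and (\ref{eqn:subadd}) yields
\begin{align}
\sum_{x'}\Phi_{x'}\leq\Phi_x+\Delta_x.\label{eqn:inner}
\end{align}
At the root, (\ref{eqn:vertex}) yields
\begin{align}
\sum_{x'}\Phi_{x'}-\Delta_x\leq I(Z_x;W)&=I(Z_x;W_K)+I(Z_x;W|W_K)\notag\\
&\leq I(S_n;W_K)+I(Z_x;W|S_n)+I(Z_x;W|W_K).\label{eqn:root}
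\end{align}
By (\ref{eqn:subadd}), the last two terms are at most the corresponding sums over the leaves. Add (\ref{eqn:leaf}), (\ref{eqn:inner}) and (\ref{eqn:root}) over all vertices, so that the terms $\Phi_x$ cancel. Taking the expectation over the tree and dividing by $N^{K-1}$ proves the lemma.
\end{proof}

\section{Proofs of Theorems \ref{thm:outer} and \ref{thm:linear}}
\label{app:C}

\begin{proof}[Proof of Theorem \ref{thm:outer}]
Fix $n$, and let $\tilde W$ be a conditionally independent copy of $W$ given $S_n$. Fix also $q\in\mathcal Q_n$ and $i,j\in[K]$, possibly equal, and write $B=A_n^{(q)}$.

The \emph{$(i,j)$-chain} of pseudo messages starts at $X_0=W_i$. Given $(X_s,B)$, draw $X_{s+1}$ with fresh randomness, using the conditional distribution $P_{\tilde W_j|W_i,B}$ when $s$ is even, and $P_{\tilde W_i|W_j,B}$ when $s$ is odd. Since $(W,\tilde W,B)\sim(\tilde W,W,B)$, we have
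\begin{align}
(X_s,X_{s+1},B)\sim\begin{cases}(W_i,\tilde W_j,B),&s\text{ even},\\ (W_j,\tilde W_i,B),&s\text{ odd}.\end{cases}\label{eqn:pairs}
\end{align}
For the same reason, $(\tilde W_j,X_0,X_1,\ldots)$ is distributed, jointly with $B$, as the $(j,i)$-chain. Put $g_s^{ij}=I(X_0;X_s|B)$.

Given $B$, the chain is Markov and depends on $W$ only through $X_0$. Hence, for $s\geq1$,
\begin{align}
I(X_s;W|W_i)=I(X_s;B|X_0)\leq\sum_{l=1}^sI(X_l;B|X_{0:l-1})\leq\sum_{l=1}^sI(X_l;B|X_{l-1}).\label{eqn:err1}
\end{align}
Since $B$ is a function of $S_n$, and $X_s\leftrightarrow S_n\leftrightarrow\tilde W_j$ is a Markov chain, we also have
\begin{align}
I(X_s;W|S_n)=I(X_s;W|B)-I(X_s;S_n|B)\leq g_s^{ij}-I(X_s;\tilde W_j|B)=g_s^{ij}-g_{s+1}^{ji}.\label{eqn:err2}
\end{align}

Now average over uniform $n$, $i$ and $j$, and over $q\sim Q_n$. Denote the averages of
\begin{align}
I(S_n;W_i),\qquad I(B;W_i),\qquad I(\tilde W_j;B|W_i),\qquad g_s^{ij}
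\end{align}
by $\epsilon$, $\delta$, $\eta$ and $g_s$, respectively. Lemma \ref{lem:tree} with $Z_q=X_s$, together with (\ref{eqn:pairs})--(\ref{eqn:err2}), gives
\begin{align}
\delta\leq N^{1-K}\epsilon+2s\eta+g_s-g_{s+1}+O(\xi).
\end{align}
Summing over $s=1,\ldots,T$ and using $g_{T+1}\geq0$, we obtain the following bound, which also holds for $T=0$:
\begin{align}
T\delta\leq TN^{1-K}\epsilon+T(T+1)\eta+g_1+O(\xi).\label{eqn:summed}
\end{align}

Let $d_l$ be the average of $I(\tilde W_j;W_{k_l}|W_{k_1},\ldots,W_{k_{l-1}})$ over $n$, $j$ and all orderings of $[K]$. The messages are independent, so $d_1\leq\cdots\leq d_K$. Also $\sum_ld_l=\epsilon$, because $I(\tilde W_j;W)=I(W_j;S_n)$. The chain rule and (\ref{eqn:contract}) give
\begin{align}
g_1=d_1+\eta-\delta,\qquad\eta\leq\sum_{l=2}^KN^{1-l}d_l+O(\xi).
\end{align}
Substituting these into (\ref{eqn:summed}),
\begin{align}
(T+1)\delta\leq TN^{1-K}\epsilon+d_1+(T^2+T+1)\sum_{l=2}^KN^{1-l}d_l+O(\xi).
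\end{align}
The coefficients of $d_1,\ldots,d_K$ are nonincreasing, because $T^2+T+1\leq N$. Chebyshev's sum inequality therefore gives
\begin{align}
(T+1)\delta\leq TN^{1-K}\epsilon+\frac\epsilon K\Big[1+(T^2+T+1)h_{K-1}\Big]+O(\xi),
\end{align}
that is, $\gamma_T\delta\leq\epsilon+O(\xi)$. Finally, $\delta=N^{-K}+O(\xi)$ by (\ref{eqn:leak}), and $\alpha\geq K-1+\epsilon+O(\xi)$ by (\ref{eqn:storage}).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:outer}]
The first entry of the maximum is $\gamma_0$. For the second, take $T=\tau-1$ with $\tau=\lfloor\sqrt N\rfloor$. Since $h_{K-1}\leq1/(N-1)$ and $KN^{1-K}\leq2/(N-1)$,
\begin{align}
\frac{\gamma_T}K\geq\frac{\tau(N-1)}{N+\tau^2+\tau-2}.
\end{align}
For $N=2$ and $N=3$, the right side equals $1/2$ and $2/3$, and exceeds $\sqrt N/3$. For $\tau\geq2$, the function $3\tau(x^2-1)-x(x^2+\tau^2+\tau-2)$ is positive at $x=\tau$ and increasing on $[\tau,\tau+1]$. Evaluating it at $x=\sqrt N$ gives $\gamma_T\geq K\sqrt N/3$.
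\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:linear}]
In a linear code, $A_n^{(q)}$ and $W_1$ each span a space of linear forms in $W$. Let $Z_q$ list the values of a basis of the intersection of these spaces. Then $Z_q$ is a function of $W_1$ and a function of $S_n$, and $I(Z_q;A_n^{(q)})=I(W_1;A_n^{(q)})$. Lemma \ref{lem:tree} gives
\begin{align}
I(A_n;W_1|Q_n)\leq N^{1-K}I(S_n;W_1)+O(\xi).
\end{align}
Averaging over $n$ and applying (\ref{eqn:leak}) and (\ref{eqn:storage}) proves the outer bound.

For achievability we use the code of Tian, Sun and Chen \cite[Theorem 1]{tsc} over $\F_2$, which has $\beta=\beta_0$. Each message has $N-1$ symbols and a dummy symbol $W_{k,0}=0$. Database-$n$ is asked only for sums $\sum_kW_{k,q_k}$ with $q\in\{0,\ldots,N-1\}^K$ and $\sum_kq_k\equiv n\pmod N$, so it suffices to store a spanning set of these sums.

If $K=2$, the databases have $N^2-1$ nonzero sums in total. Storing them gives $\alpha=\frac{N^2-1}{N(N-1)}=1+\frac1N$. If $N=2$, one database is asked only for sums of an even number of one-bit messages, and needs $K-1$ bits. The other stores $K$ bits, which gives $\alpha=K-\frac12$.
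\end{proof}

\begin{thebibliography}{99}

\bibitem{chor} B. Chor, O. Goldreich, E. Kushilevitz, and M. Sudan, ``Private information retrieval,'' in \emph{Proc. IEEE Symp. Foundations of Computer Science}, 1995.

\bibitem{sunjafar} H. Sun and S. A. Jafar, ``The capacity of private information retrieval,'' \emph{IEEE Trans. Inf. Theory}, vol. 63, no. 7, 2017.

\bibitem{banawan} K. Banawan and S. Ulukus, ``The capacity of private information retrieval from coded databases,'' \emph{IEEE Trans. Inf. Theory}, vol. 64, no. 3, 2018.

\bibitem{attia} M. A. Attia, D. Kumar, and R. Tandon, ``The capacity of private information retrieval from uncoded storage constrained databases,'' arXiv:1805.04104, 2018.

\bibitem{suntian} H. Sun and C. Tian, ``Breaking the MDS-PIR capacity barrier via joint storage coding,'' \emph{Information}, vol. 10, no. 9, 2019.

\bibitem{xu} J. Xu, L. Shi, P. Lan, and W. Fang, ``Private information retrieval from joint systematic MDS-coded with non-colluding servers: Bounds and constructions,'' arXiv:2606.22802, 2026.

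\bibitem{tian} C. Tian, ``On the storage cost of private information retrieval,'' arXiv:1910.11973, 2019.

\bibitem{guo} T. Guo, R. Zhou, and C. Tian, ``New results on the storage-retrieval tradeoff in private information retrieval systems,'' arXiv:2008.00960, 2020.

\bibitem{multiround} H. Sun and S. A. Jafar, ``Multiround private information retrieval: Capacity and storage overhead,'' arXiv:1611.02257, 2016.

\bibitem{shannon} C. Tian, H. Sun, and J. Chen, ``A Shannon-theoretic approach to the storage-retrieval tradeoff in PIR systems,'' arXiv:2301.02155, 2023.

\bibitem{tsc} C. Tian, H. Sun, and J. Chen, ``Capacity-achieving private information retrieval codes with optimal message size and upload cost,'' arXiv:1808.07536, 2018.

\bibitem{elyasi} M. Elyasi and S. Mohajer, ``Determinant coding: A novel framework for exact-repair regenerating codes,'' \emph{IEEE Trans. Inf. Theory}, vol. 62, no. 12, 2016.

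\bibitem{duursma} I. Duursma, X. Li, and H.-P. Wang, ``Multilinear algebra for distributed storage,'' arXiv:2006.08911, 2020.

\bibitem{zhangyeung} Z. Zhang and R. W. Yeung, ``On characterization of entropy function via information inequalities,'' \emph{IEEE Trans. Inf. Theory}, vol. 44, no. 4, 1998.

\bibitem{matus} F. Mat\'u\v s, ``Infinitely many information inequalities,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2007.

\bibitem{daykin} D. E. Daykin and R. H\"aggkvist, ``Degrees giving independent edges in a hypergraph,'' \emph{Bull. Austral. Math. Soc.}, vol. 23, 1981.

\bibitem{schwartz} J. T. Schwartz, ``Fast probabilistic algorithms for verification of polynomial identities,'' \emph{J. ACM}, vol. 27, no. 4, 1980.

\end{thebibliography}

\end{document}
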